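\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4-1}

\newcommand{\Att}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CL}{\hat{\mathcal{L}}}
\newcommand{\HL}{\hat{L}}
\newcommand{\hE}{\hat{E}}
\newcommand{\dd}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Zahlen}{\mathbb{Z}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\avg}[1]{\overline{#1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\eproof}{\hfill\ensuremath{\square}}

\begin{document}

\title{A drift theory for meandering and hypermeandering spiral waves,\\ valid to all orders and for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spiral wave may rotate rigidly, meander along a flower, or hypermeander, with a tip that moves multiperiodically or chaotically. Response functions predict its drift in the first two cases. We present a drift theory that covers all three. It is rigorous for the equations of the collective coordinates, provided that the shape of the spiral settles on an equilibrium, a cycle, a Diophantine torus or a hyperbolic attractor; no mixing is required. In a constant field $E$, almost every spiral drifts with a velocity given by an explicit series in odd powers of $E$, and the deviations obey a Gaussian bound at all times. The series is accurate to $\OO(E^{q-1})$, where the resonance order $q$ is typically infinite, and this exponent is sharp. For chaotic spirals, even the first coefficient is not the usual overlap integral. We also show that chaos suppresses resonant drift to all orders, derive a Fokker--Planck law for slowly varying media, and find that a flower with $q$ petals locks to the field in a window of width $E^q$.
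\end{abstract}

\maketitle

\section{Introduction}

Rotating spiral waves are found in excitable and oscillatory media of very different nature, from the Belousov--Zhabotinsky reaction \cite{Winfree72} to heart muscle during arrhythmias \cite{Gray98}. A weak external field or a slight inhomogeneity sets such a spiral in slow motion. This drift decides whether the spiral reaches a boundary and disappears, so one would like to predict it from the properties of the unperturbed wave.

The usual setting is the reaction-diffusion system
\begin{equation}\label{RDE}
\dd_t\mathbf{u}=\mathbf{P}\Delta\mathbf{u}+\mathbf{F}(\mathbf{u})+\mathbf{h},
\end{equation}
with diffusion matrix $\mathbf{P}$, kinetics $\mathbf{F}$ and a small perturbation $\mathbf{h}$. The standard example is $\mathbf{h}=\vec{E}\cdot\vec{\nabla}\,\mathbf{M}\mathbf{u}$, an electric field acting on ions with mobility matrix $\mathbf{M}$.

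How much is known about the drift depends on the motion at $\mathbf{h}=0$. For rigid rotation, the velocity is an overlap integral of $\mathbf{h}$ with the critical adjoint modes, or `response functions' \cite{Keener88,BH95,BB03}. Their localisation has been proved under spectral hypotheses \cite{SS23}, and the theory has been extended to higher orders \cite{DV13} and to interacting spirals \cite{DeCoster26}. Dierckx \emph{et al.}\ carried the first-order theory over to biperiodic meander \cite{Dierckx17,Dierckx19}. They found a drift linear in a constant field, unless the meander flower locks to it. Recent work on meander concerns feedback control \cite{Roshan26}.

The third regime, `hypermeander' \cite{Winfree91}, is explicitly left aside in Ref.~\cite{Dierckx19}. Here a quasi-periodic change of shape typically keeps the tip bounded \cite{NMA01}, while a chaotic one produces deterministic Brownian motion \cite{BH98,AMN01}. These results assume exact Euclidean symmetry. We know of no law of motion for a hypermeandering spiral once this symmetry is broken.

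The difficulty is that a field couples the chaotic shape to the orientation of the spiral, which is a neutral variable. The coupled system is only partially hyperbolic, so the response theory of uniformly hyperbolic systems \cite{Ruelle,BL07} does not apply. The closest general results are Dolgopyat's, on first-order response \cite{Dolgopyat04} and averaging \cite{Dolgopyat05} for partially hyperbolic maps under mixing assumptions. Higher-order response is known for certain exponentially mixing circle extensions of expanding maps \cite{CN21}.

In this paper we obtain laws of motion that include hypermeander. Write the tip position $X$ and the field $E$ as complex numbers. Our main result is that, for almost every initial state,
\begin{equation}\label{main}
\limsup_{t\to\infty}\Big|\frac{X(t)}{t}-\!\!\sum_{2j+1\le N}\!\!\Gamma^{(2j+1)}|E|^{2j}E\Big|\le C_N|E|^{N+1}
\end{equation}
whenever $N\le q-2$. The coefficients are explicit, and the resonance order $q$ is typically infinite. A matching estimate holds at all finite times. Instead of mixing, we only need the absence of exact resonances, and this condition cannot be dropped. Equation \eqref{main} also improves the theory of ordinary meander, where it replaces a formal first-order law by a proved expansion.

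The proof combines three existing tools: the resolvent of a hyperbolic flow, acting on distributions \cite{FS11,DG16}; ensembles carried by unstable leaves, or `standard pairs' \cite{Dolgopyat05,DSL}; and corrected test functions \cite{PSV77}. The new step is to pair distributions built from the \emph{unperturbed} flow with the \emph{perturbed} ensemble, uniformly in time. We therefore never need to know the perturbed attractor.

Section \ref{sec:sym} gives the equations for the collective coordinates, and Sec.~\ref{sec:types} the types of motion considered. In Sec.~\ref{sec:unpert} we solve the equation that generalises the centre of the meander flower, and in Sec.~\ref{sec:drift} we turn such solutions into drift estimates. Section \ref{sec:field} treats a constant field, and Sec.~\ref{sec:vary} perturbations that vary in time or space. Limitations are discussed in Sec.~\ref{sec:disc}, and the notations are listed in the Appendix.

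\section{Symmetry considerations}\label{sec:sym}

A spiral is described by its tip position $X=X^1+iX^2$, its orientation $\Phi$ and its shape $y$, that is, the solution modulo Euclidean motions \cite{Barkley94,BHN96,SSW97}. We assume that the relevant shapes form a manifold of finite but arbitrary dimension, with $C^\infty$ dynamics. This is the usual starting point for hypermeander \cite{BH98,AMN01}, and it corresponds to the inertial manifold of Ref.~\cite{Dierckx19}. For Eq.~\eqref{RDE} it is a hypothesis. All results below are proved for the reduced equations.

A constant field $E=E^1+iE^2$ respects translations, and rotating the spiral together with the field is still a symmetry. Hence $E$ enters only through $\hE=Ee^{-i\Phi}$, and the state $z=(y,\Phi,X)$ obeys
\begin{equation}\label{red}
\dot y=f(y,\hE),\quad \dot\Phi=\omega(y,\hE),\quad \dot X=e^{i\Phi}c(y,\hE).
\end{equation}
We use a star for complex conjugation, and $u\cdot v=\re(u^*v)$ for the scalar product in the plane. The Taylor series of $f$ is written $\sum f_{ab}(y)\hE^a\hE^{*b}$, with $f_0=f_{00}$, and likewise for $\omega$ and $c$. The first-order coefficients are the components of $\mathbf{h}$ along the manifold.

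Let $\CL$ be the total time derivative along solutions. Without perturbation, it acts on the $k$-th angular harmonic as
\begin{equation}\label{Lalpha}
\CL\big(e^{ik\Phi}g(y)\big)=e^{ik\Phi}\HL_{k\omega_0}g,\quad \HL_\alpha=f_0\cdot\dd_y+i\alpha .
\end{equation}
Each power of the field shifts $k$ by one. A given order of perturbation theory therefore involves only finitely many harmonics.

\section{Meandering and hypermeandering spiral waves}\label{sec:types}

Let $\varphi^t$ be the flow of $f_0$, and $\Att$ its attractor. We fix a small compact neighbourhood $\UU$ of $\Att$, with a smooth boundary across which $f_0$ points inwards. An overview of the cases is given in Tab.~\ref{tab}.

\begin{table*}
\begin{tabular}{|l|l|l|}\hline
Spiral type & Attractor $\Att$ & Resonance order $q$\\\hline\hline
rigid rotation & point & $\infty$ if $\omega_0\neq0$\\
biperiodic meander & cycle & denominator of $\beta/2\pi$; $\infty$ if irrational\\
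quasi-periodic hypermeander & Diophantine torus & $\infty$ for almost every $\avg{\omega_0}$\\
chaotic hypermeander & hyperbolic attractor & least common denominator of all $\beta_\gamma/2\pi$; $\infty$ if there is none\\\hline
\end{tabular}
\caption{Types of spiral motion covered. Here $\beta_\gamma$ is the angle over which the spiral turns along a closed orbit $\gamma$ of the shape dynamics, and $\beta$ is this angle for a limit cycle.\label{tab}}
\end{table*}

\subsection{Regular attractors}

We call $\Att$ regular if it is an exponentially attracting torus of dimension $n\ge0$, with angles obeying $\dot\Psi=\Omega$, and $|m\cdot\Omega|\ge C^{-1}|m|^{-C}$ for all nonzero $m\in\Zahlen^n$. Such a torus has smooth isochrons \cite{HPS}. That is, a smooth projection $\pi:\UU\to\Att$ commutes with $\varphi^t$, and for every smooth $g$ the function $(g-g\circ\pi)\circ\varphi^t$ decays exponentially together with its derivatives. We write $\avg{g}$ for the mean over the torus.

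A smooth real function $\alpha(y)$ is called \emph{non-resonant} if
\begin{equation}\label{dioph}
|\avg{\alpha}+m\cdot\Omega|\ge C^{-1}(1+|m|)^{-C},\quad m\in\Zahlen^n,
\end{equation}
for some $C$. For a cycle this just means $\oint\alpha\,\rd t\notin2\pi\Zahlen$.

\subsection{Chaotic attractors}

We call $\Att$ chaotic if it has a dense orbit and is hyperbolic. Thus the tangent space over $\Att$ has an invariant splitting $\TT^s\oplus\mathbb{R}f_0\oplus\TT^u$, with $f_0\ne0$, uniform exponential contraction on $\TT^s$ and uniform exponential expansion on $\TT^u\neq0$. By the theorem of Bowen and Ruelle \cite{BR75}, time averages of continuous functions converge, for Lebesgue almost every $y\in\UU$, to their means $\avg{g}$ under one ergodic measure. This measure is the equilibrium state of a H\"older potential.

Here $\alpha$ is called \emph{non-resonant} if $\oint_\gamma\alpha\,\rd t\notin2\pi\Zahlen$ for at least one closed orbit $\gamma\subset\Att$.

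\subsection{Resonance order}

In both cases, the \emph{resonance order} $q$ is the least $k\ge1$ for which $k\omega_0$ is resonant, and $q=\infty$ if there is none. For cycles and chaotic attractors, $q$ is fixed by the turning angles $\beta_\gamma=\oint_\gamma\omega_0\,\rd t$. A single irrational $\beta_\gamma/2\pi$ gives $q=\infty$, however well it is approximated by fractions.

\section{Properties of the unperturbed problem}\label{sec:unpert}

\subsection{Generalised observables}

The centre of a meander flower is $X+e^{i\Phi}\chi(y)$, where $-\HL_{\omega_0}\chi=c_0$ expresses that it does not move. A diffusing spiral has no centre, so this equation has no bounded solution. It can, however, be solved by a distribution.

For chaotic $\Att$, let $\NN^s$ and $\NN^u$ be the covectors that annihilate $\TT^s\oplus\mathbb{R}f_0$ and $\TT^u\oplus\mathbb{R}f_0$, respectively. They intersect only at zero. The bundle $\NN^s$ extends continuously and invariantly over $\UU$ \cite{DG16}. Let $\FF$ be the space of distributions on the interior of $\UU$ whose wavefront set lies in $\NN^s$. In other words, after localisation their Fourier transform decays faster than any power in all other directions \cite{Hormander}. For regular $\Att$, let $\FF$ consist of the smooth functions.

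The space $\FF$ is closed under differentiation, conjugation and multiplication by smooth functions. Equations in $\FF$ need only hold near a smaller trapping neighbourhood $\UU'$, so we may cut off near $\dd\UU$.

\subsection{Solvability lemma}\label{sec:solv}

\emph{The mean $\avg{g}$ extends linearly to $\FF$. For every $g\in\FF$, each of the equations}
\begin{subequations}\label{solv}
\begin{align}
-\HL_\alpha\chi&=g,\qquad \alpha\ \text{non-resonant},\label{solva}\\
-\HL_0\chi&=g-\avg{g}\label{solvb}
\end{align}
\end{subequations}
\emph{has a solution $\chi\in\FF$.}

Let $\Att$ first be regular, and write $g=g\circ\pi+g_1$. For Eq.~\eqref{solvb}, the first part is solved by dividing its nonconstant Fourier coefficients by $-im\cdot\Omega$. The second is solved by $\int_0^\infty g_1\circ\varphi^t\,\rd t$, which converges with all derivatives. In particular, $\alpha=\avg{\alpha}-\HL_0\psi$ for a smooth real $\psi$, and then $\HL_\alpha e^{i\psi}=e^{i\psi}\HL_{\avg{\alpha}}$. For constant $\alpha$, Eq.~\eqref{solva} is solved in the same way, using \eqref{dioph} and an extra factor $e^{i\alpha t}$ in the integral.

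Now let $\Att$ be chaotic. For $\re\sigma>0$, put
\begin{equation}\label{res}
\hat R(\sigma)g=\int_0^\infty\! e^{-\sigma t+i\alpha_t}\,g\circ\varphi^t\,\rd t,\quad \alpha_t=\int_0^t\!\alpha\circ\varphi^s\,\rd s .
\end{equation}
We use the following result of Dyatlov and Guillarmou \cite[Theorems 1, 2 and Lemma 3.5]{DG16}, applied to the vector field $-f_0$ on $\UU$ with the potential $i\alpha$. As an operator from test functions to distributions, $\hat R(\sigma)$ continues meromorphically to all $\sigma$. At any $\sigma$, the wavefront relations of its regular part and of its residue contain only three kinds of (output, input) pairs: equal covectors, covectors on the same orbit of the lifted flow, and pairs in $\NN^s\times\NN^u$.

Since $\NN^s$ is invariant and meets $\NN^u$ only at zero, these operators extend continuously to the compactly supported elements of $\FF$ and map them into $\FF$ \cite[Theorem 8.2.13]{Hormander}. For $\sigma>0$ we have $|\sigma\hat R(\sigma)g|\le\sup|g|$, so the pole at $\sigma=0$ is at most simple. Let $\hat\Pi$ be the residue and $\hat R_0$ the regular part there. From $(\sigma-\HL_\alpha)\hat R(\sigma)=1$ we get
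\begin{equation}
-\HL_\alpha\hat R_0g=g-\hat\Pi g .
\end{equation}
For $\alpha=0$, the Bowen--Ruelle theorem gives $\hat\Pi g=\avg{g}$ for smooth $g$. By continuity, $\hat\Pi g$ is constant for all $g\in\FF$. This defines $\avg g$ and proves \eqref{solvb}.

It remains to show that $\hat\Pi=0$ for non-resonant $\alpha$. Take a smooth probability density $w$ with compact support inside $\UU$, and consider
\[
\ell(g)=\lim_{\sigma\downarrow0}\int w\,\sigma\hat R(\sigma)g\,\rd y .
\]
By the Bowen--Ruelle theorem, $|\ell(g)|\le\avg{|g|}$. Hence $\ell$ extends to continuous $g$, and $\ell(g)=\avg{gH}$ with $|H|\le1$. Equation \eqref{res} gives $\ell(e^{i\alpha_t}g\circ\varphi^t)=\ell(g)$, so that
\[
H\circ\varphi^t=e^{i\alpha_t}H\quad\text{almost everywhere}.
\]
By ergodicity, $|H|$ is constant. Suppose that it is nonzero. The measurable Liv\v{s}ic theorem states that a circle-valued solution of such an equation, measurable for a H\"older equilibrium state of a hyperbolic flow, has a continuous version \cite{Livsic}. Evaluating it on closed orbits shows that $\alpha$ is resonant, a contradiction. So $\ell=0$ for every $w$, and $\hat\Pi=0$. \eproof

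\section{Drift under a small perturbation}\label{sec:drift}

\subsection{Ensembles and sliding averages}\label{sec:ens}

We call a perturbation \emph{admissible} if it adds to the unperturbed equations smooth functions of $z$ and $t$, whose derivatives of each order are bounded by fixed constants and whose $C^1$ norm is at most $\eta_0$. The small number $\eta_0$ and the neighbourhood $\UU'$ are chosen below, such that $y$ cannot leave $\UU'$.

The initial state is drawn from a fixed smooth, compactly supported probability density $\varrho(z)$, with $y$ inside $\UU'$. No noise acts afterwards. Constants $C$ may depend on $\varrho$, but not on $t$ or on the size of the perturbation.

An \emph{observable} is a finite sum $Q=\sum_jb_j(z,t)g_j(y)$, with smooth $b_j$ and with $g_j\in\FF$ independent of the perturbation. We write $Q=\OO(\eta)$ if every derivative of the $b_j$, including the zeroth, is bounded by a constant times $\eta$.

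At each time the ensemble has a smooth density of compact support. Its average $\mean{Q}$ is therefore defined, although the $g_j$ are distributions. Fix a smooth window $\theta\ge0$, supported in $(0,1)$ and of unit integral, and define the sliding average
\[
\mean{Q}_t=\int\theta(t'-t)\,\mean{Q(z(t'),t')}\,\rd t' .
\]
Liouville's equation gives
\begin{equation}\label{liou}
\frac{\rd}{\rd t}\mean{Q}_t=\mean{\CL Q}_t .
\end{equation}

\subsection{Averaging lemma}

The density develops ever finer structure, so it is not obvious that $\mean{Q}_t$ stays bounded. The following estimate is the core of the theory.

\emph{There is $\lambda_0>0$ such that, for all admissible perturbations, $t\ge0$, $|\lambda|\le\lambda_0$ and $Q=\OO(\eta)$,}
\begin{equation}\label{avl}
\big|\mean{e^{\lambda\cdot X}Q}_t\big|\le C\eta\,\mean{e^{\lambda\cdot X}}_t .
\end{equation}

For regular $\Att$ this is immediate, since $Q$ is bounded. For chaotic $\Att$, it suffices to take $Q=bg$ with $b=\OO(1)$. We proceed in three steps.

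\subsubsection{Invariant cones}

Over $\Att$, the linearised unperturbed flow in $z$ expands exponentially along a lift of $\TT^u$. This lift is found by integrating the equations for $\delta\Phi$ and $\delta X$ from $t=-\infty$. On the complementary bundle, spanned by $\TT^s$, $f_0$ and the $\Phi$ and $X$ directions, the growth is at most of order $t^2$. By symmetry, these estimates are uniform in $\Phi$ and $X$.

Take a narrow cone around the lift, and then a large time $T$. If $\UU'$ and $\eta_0$ are small enough, continuity gives the following for every step of the perturbed evolution that lasts between $T$ and $2T$. The step maps the cone into itself. On any subspace of dimension $\dim\TT^u$ in the cone, its derivative $\mathbf{J}$ and the induced map $\mathbf{J}'$ on the quotient space satisfy
\begin{equation}\label{dom}
\|\mathbf{J}^{-1}\|\le\tfrac12,\qquad \|\mathbf{J}'\|\,\|\mathbf{J}^{-1}\|\le\tfrac12 .
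\end{equation}
Every time $t\ge T$ is a sum of such steps. For $t\le T$ the density has uniformly bounded derivatives, and \eqref{avl} is clear.

\subsubsection{Smoothness along unstable leaves}

Split $\varrho$ into pieces of small support, and foliate each piece by parallel flat discs of dimension $\dim\TT^u$, tangent to the cone. The part of the ensemble that starts on one disc is later carried by its image $W_t$. Its density there is $\varrho_t/J_t$, where $\varrho_t$ is the value of $\varrho$ at the starting point and $J_t$ is the Jacobian along the leaf.

Near any of its points, $W_t$ is a graph over its tangent space. By the chain rule, one step multiplies the norm of the $j$-th derivative of this graph, $j\ge2$, by at most $\|\mathbf{J}'\|\,\|\mathbf{J}^{-1}\|^j\le\frac12$. It also adds a term controlled by the lower derivatives. By induction on $j$, all these derivatives are bounded uniformly in $t$.

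The $j$-th derivative of $\log J_t$ along the leaf, $j\ge1$, obeys such a recursion with the factor $2^{-j}$ and a bounded additive term, so it is bounded too. For $\varrho_t$ the factor is again $2^{-j}$, and the additive term is linear in the derivatives of orders $1$ to $j-1$. All its derivatives are thus at most a constant times $2^{-t/2T}$. Therefore, along $W_t$,
\begin{equation}\label{leaf}
|\nabla^j(\varrho_t/J_t)|\le C_j\,\big(\varrho_t+2^{-t/2T}\big)/J_t .
\end{equation}

\subsubsection{Integration by parts}

By a partition of unity, we may assume that $g$ and $b$ are supported over one small coordinate ball in $y$. Let $\tilde g(\xi)$ be the Fourier transform of $g$. Up to a constant factor,
\begin{align*}
\mean{e^{\lambda\cdot X}bg}_t&=\int\tilde g(\xi)I(\xi)\,\rd\xi,\\
I(\xi)&=\mean{e^{\lambda\cdot X}b\,e^{i\xi\cdot y}}_t .
\end{align*}
Choose a narrow closed cone $\mathcal{K}$ of covectors that contains $\NN^s$ in its interior over the ball. Outside $\mathcal{K}$, $\tilde g$ decays faster than any power, and the trivial bound $|I|\le C\mean{e^{\lambda\cdot X}}_t$ suffices.

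Inside $\mathcal{K}$, $\tilde g$ grows at most polynomially. Here we write $I$ as an average of integrals over the surfaces swept by the leaves $W_t$ during the window. The tangent space of such a surface projects close to $\TT^u\oplus\mathbb{R}f_0$, and no nonzero covector of $\NN^s$ annihilates that space. So, if the cones, the ball, $\UU'$ and $\eta_0$ are small enough, the phase $\xi\cdot y$ has a gradient of size at least $|\xi|/C$ on the surface. Its higher derivatives are $\OO(|\xi|)$ by the previous step.

We integrate by parts $j$ times on each surface. There are no boundary terms, since $\theta$ and $\varrho$ have compact support. Using \eqref{leaf}, and the fact that $X$ changes by $\OO(1)$ during the window, we find
\[
|I(\xi)|\le C_j|\xi|^{-j}\Big(\mean{e^{\lambda\cdot X}}_t+2^{-t/2T}\sup e^{\lambda\cdot X}\Big).
\]
The supremum is over the leaves, where $|X|\le C(1+t)$. For $\lambda_0$ small enough, the second term is therefore at most a constant times the first. With $j$ large, the $\xi$ integral converges and \eqref{avl} follows. \eproof

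\subsection{Drift lemma}

\emph{Suppose that an admissible system has an observable $\chi=\OO(1)$ and a bounded constant $V$ with}
\begin{equation}\label{corr}
\CL(X+\chi)=V+\OO(\eta).
\end{equation}
\emph{Then, for all $t,r\ge0$,}
\begin{subequations}\label{drift}
\begin{gather}
|\mean{X(t)}-Vt|\le C(1+\eta t),\label{drifta}\\
\mathrm{Prob}\{|X(t)-Vt|>C\eta t+r\}\le Ce^{-r^2/[C(1+t)]},\label{driftb}\\
\limsup_{t\to\infty}|X(t)/t-V|\le C\eta\quad\text{almost surely}.\label{driftc}
\end{gather}
\end{subequations}

The first bound follows by integrating \eqref{liou} for $X+\chi$ and using \eqref{avl} with $\lambda=0$. For the second, take $Q=e^{\lambda\cdot(X-Vt)}(1+\lambda\cdot\chi)$. By \eqref{corr},
\[
\CL Q=e^{\lambda\cdot(X-Vt)}\big[\OO(\eta|\lambda|)+\big(\lambda\cdot(\dot X-V)\big)(\lambda\cdot\chi)\big].
\]
Put $m(t)=\mean{e^{\lambda\cdot(X-Vt)}}_t$. During the window, $e^{-\lambda\cdot Vt}$ changes only by a smooth factor of order one. For small $\lambda$, the averaging lemma thus gives
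\[
|\mean{Q}_t-m|\le\tfrac12m,\qquad \frac{\rd}{\rd t}\mean{Q}_t\le C(\eta|\lambda|+|\lambda|^2)\,m .
\]
By Gr\"onwall's inequality,
\[
\mean{e^{\lambda\cdot(X(t)-Vt)}}\le Ce^{C(\eta|\lambda|+|\lambda|^2)t}.
\]
We apply Markov's inequality in the four coordinate directions, with $|\lambda|=r/[C'(1+t)]$ and $C'$ large. This $\lambda$ is small, because only $r\le C(1+t)$ can occur. The result is \eqref{driftb}. Finally, \eqref{driftc} follows from the Borel--Cantelli lemma, with $r=t^{2/3}$ at integer times. \eproof

\section{Application: spiral drift in a constant external field}\label{sec:field}

\subsection{Drift velocity to all orders}\label{sec:all}

For small $E$, system \eqref{red} is admissible. We look for a solution of \eqref{corr} in the form
\[
\chi=e^{i\Phi}\sum_{a+b\le N}\chi_{ab}(y)\,\hE^a\hE^{*b}.
\]
The term $(a,b)$ belongs to the harmonic $k_{ab}=1-a+b$. In $\CL(X+\chi)$, the coefficient of $e^{i\Phi}\hE^a\hE^{*b}$ is $\HL_{k_{ab}\omega_0}\chi_{ab}+S_{ab}$, with
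\begin{align}\label{S}
S_{ab}=c_{ab}+{\sum}'\big(&f_{a-a',b-b'}\cdot\dd_y\nonumber\\
&+ik_{a'b'}\,\omega_{a-a',b-b'}\big)\chi_{a'b'} .
\end{align}
The sum is over $a'\le a$, $b'\le b$, except $(a',b')=(a,b)$.

If $N\le q-2$, all harmonics satisfy $|k_{ab}|<q$. The solvability lemma then lets us solve, in order of increasing $a+b$,
\begin{equation}\label{rec}
-\HL_{k_{ab}\omega_0}\chi_{ab}=S_{ab}-\delta_{a,b+1}\avg{S_{ab}} .
\end{equation}
Only the terms with $a=b+1$ survive, and for these $e^{i\Phi}\hE^a\hE^{*b}=|E|^{2b}E$. The Taylor remainder is an observable of size $\OO(|E|^{N+1})$. We arrive at the main result.

\emph{Let $\Att$ be regular or chaotic, and $0\le N\le q-2$. For all small $E$, the estimates \eqref{drift} hold with $\eta=|E|^{N+1}$ and}
\begin{equation}\label{V}
V=\sum_{2j+1\le N}\Gamma^{(2j+1)}|E|^{2j}E,\quad \Gamma^{(2j+1)}=\avg{S_{j+1,j}} .
\end{equation}

We may choose $\varrho$ positive over a smaller trapping neighbourhood, which every trajectory enters. Hence \eqref{main} holds for Lebesgue almost every initial state over $\UU'$. For $q=\infty$, all these spirals have the same velocity up to an error smaller than any power of $E$, even if the perturbed system has several attractors. The coefficients are fixed by \eqref{main}, so they do not depend on the definition of the tip.

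The restriction on $N$ is sharp. Suppose that the shape has a phase $\Psi$ with $\dot\Psi=\Omega$ for all $E$, as on a cycle or in the chaotic example of Sec.~\ref{sec:ex}. Take $\ell$ coprime to $q$, and
\[
\omega=\ell\Omega/q,\qquad c=\hE^{*(q-1)}e^{-i\ell\Psi}.
\]
Then $\vartheta=q\Phi-\ell\Psi$ is constant and $\dot X=E^{*(q-1)}e^{i\vartheta}$. The velocity thus depends on the initial orientation at order $|E|^{q-1}$.

\subsection{Relation to the response functions}

The first coefficient in \eqref{V} is
\begin{equation}\label{G1}
\Gamma^{(1)}=\avg{c_{10}+f_{10}\cdot\dd_y\chi_{00}+i\omega_{10}\chi_{00}} .
\end{equation}
For biperiodic meander, $X+e^{i\Phi}\chi_{00}$ is the centre of the flower. Being conserved, its differential solves the adjoint linearised equation. It is the translational response function in the centre frame. Equation \eqref{G1} is then the averaged overlap integral, and $\Gamma^{(1)}=\Gamma_1-i\Gamma_2$ in the notation of Ref.~\cite{Dierckx19}. For $q\ge4$, the linear law obtained there is therefore correct up to $\OO(|E|^3)$, for infinite times.

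For chaotic spirals, $\chi_{00}=\hat R(0)c_0$ with $\alpha=\omega_0$ is the regularised integral of the future tip velocity. So \eqref{G1} is a formula of Green--Kubo type. One may still define response functions, as the covectors dual to the four symmetry modes that annihilate the exponentially growing and decaying directions. However, they no longer determine the drift, as we now show. The missing part is the analogue of the unstable contribution in Ruelle's formula \cite{Ruelle}.

\subsection{An exactly solvable chaotic case}\label{sec:ex}

Let $y=(x,s)$, with $x\in\mathbb{R}^2/2\pi\Zahlen^2$ and $0\le s\le1$. We identify $(x,1)$ with $(\mathbf{B}x,0)$, where $\mathbf{B}=\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$. Let $\vec n$ be its expanding eigenvector, with $n_1=1$ and eigenvalue $\lambda_u$. Consider
\begin{align*}
\dot x&=b_1(s)\sin x_1\,(\re\hE)\,\vec n, & \dot s&=1,\\
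\dot X&=e^{i\Phi}b_2(s)\cos x_1, & \dot\Phi&=\beta .
\end{align*}
Here $b_1$ and $b_2$ are smooth real bumps in $(0,1)$, with the support of $b_1$ to the left of that of $b_2$, and $\beta/2\pi$ is irrational. The shape dynamics is chaotic but not mixing, $q=\infty$, and the mean is the integral over $x$ and $s$ with normalised Lebesgue measure.

With $\tilde b_j=\int_0^1b_je^{i\beta s}\,\rd s$, Eq.~\eqref{res} gives
\begin{align*}
\chi_{00}=e^{-i\beta s}\Big[&\cos x_1\int_s^1b_2e^{i\beta s'}\rd s'\\
&+\tilde b_2\sum_{m\ge1}e^{im\beta}\cos(\mathbf{B}^mx)_1\Big],
\end{align*}
a series that converges only as a distribution. We insert it in \eqref{G1}, with $f_{10}=\frac12b_1\sin x_1\,\vec n$. The terms $m\ge1$ drop out by orthogonality, leaving
\begin{equation}\label{exG}
\Gamma^{(1)}=-\tfrac14\,\tilde b_1^{\,*}\,\tilde b_2 .
\end{equation}

Now compare this with the overlap integrals. On the support of $b_1$, the expanding direction is $\delta x=\vec n$, $\delta s=\delta\Phi=0$, and
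\[
\delta X=-e^{i(\Phi-\beta s)}\,\tilde b_2\sum_{m\ge1}e^{-im\beta}\lambda_u^{-m}\sin(\mathbf{B}^{-m}x)_1 .
\]
The rotational and temporal overlaps therefore vanish identically. The translational overlap is $-b_1\sin x_1(\re\hE)\,\delta X$, whose average over $x$ is zero. The rule that is correct for meander thus predicts no drift, whereas \eqref{exG} is in general nonzero.

\subsection{Phase-locking at higher resonances}

We return to biperiodic meander, near a flower that closes after $q\ge2$ petals. Ref.~\cite{Dierckx19} proposed to merge $q$ cycles into one and to reuse the theory of the $1{:}1$ resonance. However, the locking coefficient then contains the average of $e^{\pm i\Phi}$ over $q$ equally spaced orientations, and vanishes. We obtain the actual scaling by averaging, as was done for anisotropic and lattice perturbations in Ref.~\cite{LeBlanc}.

Let the system depend smoothly on the detuning $\delta=q\avg{\omega_0}-\ell\Omega$, with $\ell$ coprime to $q$. At $\delta=0$, extend $\Psi$ to $\UU$ along the isochrons, and add a function of $y$ to $\Phi$ to make $\omega_0$ constant (Sec.~\ref{sec:solv}). Then $\vartheta_0=q\Phi-\ell\Psi$ is conserved when $\delta=E=0$.

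If $q$ does not divide $k$, a term $e^{ik\Phi}S(y)$ is an unperturbed total derivative, by \eqref{solva}. If $k=jq$, we apply \eqref{solvb} to $Se^{ij\ell\Psi}$. The term is then a total derivative plus $\avg{Se^{ij\ell\Psi}}\,e^{ij\vartheta_0}$.

We now correct $\vartheta_0$ and $X$ order by order in $\delta$, $E$ and $E^*$, each time removing the total derivative. Replacing $\vartheta_0$ by the corrected angle $\vartheta$ in the remaining term only changes higher orders. To any fixed order, $\dot\vartheta$ and the velocity of the corrected position $\mathcal{C}$ thus become functions of $\vartheta$ alone.

Each step respects rotational covariance. A monomial $E^aE^{*b}e^{ij\vartheta}$ can therefore occur in $\dot\vartheta$ only if $b-a=jq$, and in $\dot{\mathcal{C}}$ only if $1+b-a=jq$. Take $E>0$ small. Then $\dot\vartheta=\delta+\OO(\delta^2+E^2)$, so locking requires $\delta=\OO(E^2)$. In this range,
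\begin{subequations}\label{nf}
\begin{align}
\dot\vartheta&=\tilde\delta+\re(A_qe^{i\vartheta})E^q+\OO(E^{q+2}),\label{nfa}\\
\dot{\mathcal{C}}&=\tilde\Gamma E+B_qe^{i\vartheta}E^{q-1}+\OO(E^{q+1}).\label{nfb}
\end{align}
\end{subequations}
Here $\tilde\delta=\delta+\OO(E^2)$ and $\tilde\Gamma$ are polynomials in $\delta$ and $E^2$, and $B_q=\avg{S_{0,q-1}e^{i\ell\Psi}}$. No symmetry forces $A_q$ or $B_q$ to vanish. Indeed, they are shifted by adding a multiple of $\re(\hE^{*q}e^{-i\ell\Psi})$ to $\omega$, or of $\hE^{*(q-1)}e^{-i\ell\Psi}$ to $c$.

Let $A_q\neq0$. If $|\tilde\delta|<|A_q|E^q(1-CE^2)$, the right-hand side of \eqref{nfa} has definite and opposite signs at two values of $\vartheta$, which no trajectory can cross in the opposing direction. So $\vartheta$ stays bounded and the spiral is locked. If $|\tilde\delta|>|A_q|E^q(1+CE^2)$, $\vartheta$ grows or decreases without bound. Hence \emph{the locking window in $\delta$ has the width}
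\begin{equation}
2|A_q|E^q\big(1+\OO(E^2)\big).
\end{equation}
At a fixed relative position inside the window, trajectories that start near
\[
\vartheta_*=\arccos\big(-\tilde\delta/|A_q|E^q\big)-\arg A_q
\]
end up within $\OO(E^2)$ of this angle. Their velocity is \eqref{nfb} with $\vartheta=\vartheta_*$. For $q=2$, relevant to linear cores that turn by about $180^\circ$ per cycle, locking thus changes the mobility at leading order. It needs a field of order at least $|\delta|^{1/2}$, rather than $|\delta|$.

\section{Application: perturbations that vary in time or space}\label{sec:vary}

\subsection{Absence of resonant drift}

Uniform periodic forcing at a resonant frequency makes a rigidly rotating or meandering spiral drift at first order in the amplitude \cite{BH95,MB96}. For forcing of amplitude $\epsilon$ and frequency $\nu$, we replace $\hE$ by $\epsilon e^{i\nu t}$ in Eqs.~\eqref{red}.

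The calculation of Sec.~\ref{sec:all} carries over. Now $k_{a'b'}$ is replaced by $1$ in \eqref{S}, and the operator in \eqref{rec} is $\HL_{\omega_0+(a-b)\nu}$. If all these functions $\omega_0+(a-b)\nu$ are non-resonant, no mean has to be subtracted, and \eqref{corr} holds with $V=0$ to every order.

Suppose that a chaotic attractor has two closed orbits, with periods $T_1$, $T_2$ and turning angles $\beta_1$, $\beta_2$, such that
\begin{equation}\label{two}
\beta_1T_2-\beta_2T_1\notin2\pi(T_1\Zahlen+T_2\Zahlen).
\end{equation}
This excludes only countably many values of $\beta_1$. Then no real $\nu'$ can put both $\beta_1+\nu'T_1$ and $\beta_2+\nu'T_2$ in $2\pi\Zahlen$. Hence, \emph{under \eqref{two}, for every frequency $\nu$ and every $N$, the long-time drift speed of almost every spiral is at most $C_{N,\nu}\,\epsilon^N$.}

\subsection{Slowly varying media}

Drift and diffusion are comparable on the scales $Z=\epsilon X$, $\tau=\epsilon^2t$. Let the field be $E=\epsilon E_1(Z,\tau)$, and let a parameter of the kinetics deviate from its reference value by $p=\epsilon^\kappa p_1(Z,\tau)$. Here $\kappa>0$, and $E_1$ and $p_1$ are bounded with all derivatives. From now on, $\nabla$ and $\Delta$ act on $Z$.

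The gradient $G=(\dd_1+i\dd_2)p$ acts on the spiral as a second vector field. We therefore take reduced equations with
\[
c=c_0+\epsilon\sum_{K=E_1,G}\big(c_K\hat K+c_K'\hat K^*\big)+\OO(\epsilon^2),
\]
and likewise for $f$ and $\omega$. Here $\hat K=Ke^{-i\Phi}$, the coefficients depend smoothly on $y$ and $p$, and the remainder is smooth and small in the sense of Sec.~\ref{sec:ens}. This perturbation is admissible. We assume $q\ge3$, and fix $N$ with $(N+1)\kappa\ge2$.

Let $\HL_{k\omega_0}$ now depend on $p$, and let $|k|\le2$. Applying \eqref{solv} order by order in $p$, we find for any source $S(y,p)$ a polynomial $\chi_S$ in $p$, with coefficients in $\FF$, such that
\begin{equation}\label{solvp}
-\HL_{k\omega_0}\chi_S=S-\delta_{k,0}[S]+\OO(p^{N+1}).
\end{equation}
The mean $[S]$ is a polynomial in $p$, equal to $\avg{S}$ at $p=0$. Let $\chi$ be the solution for $k=1$, $S=c_0$, and put $u=e^{i\Phi}\chi$ and $v=e^{i\Phi}c_0$.

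For a function $\phi(Z,\tau)$ with bounded derivatives, take
\[
Q=\phi+\epsilon\,\nabla\phi\cdot u+\epsilon^2\phi_2 .
\]
In $\CL Q$, the terms of order $\epsilon$ cancel up to $\epsilon\,\OO(p^{N+1})=\OO(\epsilon^3)$. At order $\epsilon^2$ we have the unperturbed derivative of $\phi_2$ at fixed $p$, plus
\[
\dd_\tau\phi+v^au^b\dd_a\dd_b\phi+\nabla\phi\cdot\big[\CL_1(X+u)+(v\cdot G)\,\dd_pu\big],
\]
where $\epsilon\CL_1$ is the part of $\CL$ linear in $\hat K$ and $\hat K^*$. This expression contains only the harmonics $0$ and $\pm2$. We choose $\phi_2$ by \eqref{solvp} to remove everything except the mean of the zeroth harmonic. The outcome is
\begin{equation}\label{back}
\CL Q=\epsilon^2\big[\dd_\tau\phi+D\Delta\phi+(\Gamma E_1+\Lambda G)\cdot\nabla\phi\big]+\OO(\epsilon^3),
\end{equation}
with the $p$-dependent coefficients
\begin{subequations}
\begin{align}
D&=\tfrac12\re[c_0^*\chi],\\
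\Gamma&=[c_{E_1}+f_{E_1}\cdot\dd_y\chi+i\omega_{E_1}\chi],\\
\Lambda&=[c_G+f_G\cdot\dd_y\chi+i\omega_G\chi+\tfrac12c_0^*\,\dd_p\chi].
\end{align}
\end{subequations}

Assume $D>0$ at $p=0$. In the example of Sec.~\ref{sec:ex}, for instance, $D=|\tilde b_2|^2/8$. Let $\phi$ annul the bracket in \eqref{back} for $\tau\le\tau_0$, with final value $\phi_0$. By parabolic regularity, its derivatives are bounded uniformly in $\epsilon$. We integrate \eqref{liou} up to $t=\tau_0/\epsilon^2-1$, and bound the remainder and both correctors by \eqref{avl}. This proves the following law of motion.

\emph{For every $\phi_0$ that is bounded with all derivatives, and every $\tau_0>0$,}
\[
\mean{\phi_0(\epsilon X(\tau_0/\epsilon^2))}=\int\phi_0\,\rho(Z,\tau_0)\,\rd^2Z+\OO(\epsilon),
\]
\emph{where $\rho$ starts as a point mass at the origin and obeys}
\begin{equation}\label{FP}
\dd_\tau\rho=\Delta(D\rho)-\nabla\cdot\big[(\Gamma E_1+\Lambda G)\rho\big].
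\end{equation}

The effect of the gradient exceeds the error when $\kappa<1$. In a static medium without field, Eq.~\eqref{FP} has the stationary solution $\rho=D^{-1}\exp\int(\re\Lambda/D)\,\rd p$, with a current along the isolines of $p$.

For regular attractors $\chi$ is smooth, and $\re(c_0^*\chi)=-\frac12\HL_0|\chi|^2+\OO(p^{N+1})$. The same proof then gives \eqref{FP} with $D=0$, a deterministic drift law. In the chaotic case this argument fails, because a distribution cannot in general be squared.

\section{Discussion}\label{sec:disc}

We have extended the drift theory of spiral waves from biperiodic meander to hypermeander, and from first order to all orders. One object organises all cases: the centre of the spiral, which is a function for regular motion and a distribution for chaotic motion. Its gradient takes over the role of the translational response function.

Two consequences may be of practical interest. First, the mobility of a chaotic spiral cannot in general be computed from its neutral adjoint modes alone. Second, weak periodic forcing at a fixed frequency does not produce a systematic drift of such a spiral at any finite order, although it does so for regular spirals.

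Several limitations remain. We have assumed the reduction of Eq.~\eqref{RDE} to a smooth finite-dimensional system. Deriving it would require control of the essential spectrum of the spiral \cite{SS23}. We have also assumed uniform hyperbolicity, which has not been verified here for any particular kinetics, and we report no simulations.

The series \eqref{V} is asymptotic, and we do not claim that it converges. Its constants are not uniform near a resonance, so a weakly chaotic spiral may follow the regular theory except at very small amplitudes. Finally, inhomogeneities on the scale of the core, parameter variations of order one and feedback lie outside our scope. They are the natural next steps towards cardiac tissue.

\appendix
\section*{Appendix: list of main notations}

\begin{ruledtabular}
\begin{tabular}{l p{6.2cm}}
$\avg{g}$ & mean over the unperturbed attractor\\
$\mean{\cdot}$, $\mean{\cdot}_t$ & ensemble average, and its sliding average\\
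$[S]$ & mean as a polynomial in the parameter $p$\\
$\Att$, $\UU$, $\UU'$ & attractor and its trapping neighbourhoods\\
$\beta_\gamma$ & turning angle along a closed orbit\\
$\Gamma^{(j)}$ & mobility of order $j$\\
$D$, $\Lambda$ & diffusion and gradient drift coefficients\\
$E$, $\hE$ & field in the lab and rotating frames\\
$\FF$ & space of generalised observables\\
$\CL$, $\HL_\alpha$ & total derivative, and its unperturbed action on one harmonic\\
$\NN^s$, $\NN^u$ & annihilators of the weak stable and weak unstable directions\\
$q$ & resonance order\\
$\varrho$ & density of initial states\\
$\TT^s$, $\TT^u$ & stable and unstable directions\\
$X$, $\Phi$, $y$ & tip position, orientation and shape\\
$\chi$ & offset from the tip to the generalised centre
\end{tabular}
\end{ruledtabular}

\end{document}
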